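\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{step}{Step}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\newcommand{\bbN}{\mathbb{N}}

\title[Gentle two-cycle algebras]{A short proof of the classification of gentle two-cycle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{gentle algebra, derived equivalence, tilting-cotilting equivalence}
\subjclass[2020]{16E35, 16G20}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bobi\'nski and Malicki classifying the nondegenerate gentle two-cycle algebras up to derived and tilting-cotilting equivalence. The same argument yields their normal forms in the degenerate case.
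\end{abstract}

\maketitle

\section*{Introduction and the main result}

We work over an algebraically closed field $k$. Algebras are finite dimensional, basic and connected, and modules are finite dimensional right modules. Paths are composed from right to left. We put $\bbN=\{0,1,\dots\}$ and $\bbN_+=\bbN\setminus\{0\}$.

Two algebras are derived equivalent if their bounded derived categories are triangle equivalent. The most explicit equivalences come from tilting modules \cite{Hap}, and algebras joined by a chain of tilting and cotilting modules are called tilting-cotilting equivalent. For gentle algebras whose quiver has at most one cycle, both relations are described in \cite{AH,AS,BGS}. The next class consists of the gentle \emph{two-cycle} algebras, which have one more arrow than vertices. Avella-Alaminos and Geiss \cite{AAG} attached to each gentle algebra $\Lambda$ a derived invariant $\phi_\Lambda$, which is a multiset of pairs of nonnegative integers. For a two-cycle algebra it has either three elements or one, and $\Lambda$ is called \emph{nondegenerate} or \emph{degenerate} accordingly.

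Bobi\'nski and Malicki \cite{BM} found normal forms for all these algebras by a long case analysis of bound quivers. Independently, Avella-Alaminos \cite{AA} settled the nondegenerate case up to derived equivalence, by induction on the number of vertices. A complete derived invariant of all gentle algebras is now known \cite{APS,Opp}. It rests on a surface model of the derived category and, in its numerical form, on the classification of line fields in \cite{LP}. That theory does not give tilting-cotilting equivalence, which for gentle algebras in general is strictly finer than derived equivalence \cite{Ni}. Our aim is a short direct proof of the results of \cite{BM}, including their tilting-cotilting part.

The normal forms have the quivers below. A dashed arrow $\alpha$ stands for a path $\alpha_1\cdots\alpha_p$ whose inner vertices meet no other arrows. A path of length $0$ identifies its ends.
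\[
\Lambda_0:\ \xymatrix{y \ar@{-->}@/^1.4pc/[rr]^{\alpha} & & x \ar[ll]_{\gamma} \ar@/^1.2pc/[ll]^{\beta}}
\qquad\qquad
\Lambda_0':\ \xymatrix{z \ar@/^/[r]^{\gamma} \ar@/_/[r]_{\delta} & y \ar@{-->}@/^/[r]^{\alpha} \ar@/_/[r]_{\beta} & x}
\]
\[
\Lambda_1:\ \xymatrix{u \ar@{-->}@/^1.6pc/[rr]^{\alpha} \ar@{-->}[r]^{\delta} & w & v \ar@{-->}[l]_{\gamma} \ar@{-->}@/^1.4pc/[ll]^{\beta}}
\qquad\qquad
\Lambda_2:\quad \xymatrix{u \ar@{-->}@(ul,dl)[]_{\alpha} & v \ar@{-->}[l]_{\gamma} \ar@{-->}@(ur,dr)[]^{\beta}}
\]
\begin{itemize}
\item $\Lambda_0(p,r)$, where $0\le r<p$. The path $\alpha$ has length $p$, and the relations are $\alpha_p\beta$, $\gamma\alpha_1$ and $\alpha_i\alpha_{i+1}$ for $1\le i\le r$.
\item $\Lambda_0'(p,0)$, where $p\in\bbN_+$. The path $\alpha$ has length $p$, and the relations are $\alpha_p\gamma$ and $\beta\delta$.
\item $\Lambda_1(p_1,p_2,p_3,p_4,r_1)$, where $0\le r_1<p_1$, $p_2\in\bbN_+$, $p_3,p_4\in\bbN$, $p_2+p_3\ge2$ and $p_4+r_1\ge1$. The paths $\alpha,\beta,\gamma,\delta$ have lengths $p_1,p_2,p_3,p_4$. The relations are $\alpha_{p_1}\beta_1$, $\beta_{p_2}\alpha_1$, all $\beta_i\beta_{i+1}$, and $\alpha_i\alpha_{i+1}$ for $p_1-r_1\le i<p_1$.
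\item $\Lambda_2(p_1,p_2,p_3,r_1,r_2)$, where $0\le r_1<p_1$, $0\le r_2<p_2$, $p_3\in\bbN$ and $p_3+r_1+r_2\ge1$. The paths $\alpha,\beta,\gamma$ have lengths $p_1,p_2,p_3$. The relations are $\alpha_{p_1}\alpha_1$, $\beta_{p_2}\beta_1$, $\alpha_i\alpha_{i+1}$ for $p_1-r_1\le i<p_1$, and $\beta_i\beta_{i+1}$ for $p_2-r_2\le i<p_2$.
\end{itemize}

We prove the two theorems of \cite{BM}.

\begin{theo}\label{nondeg}
Every nondegenerate gentle two-cycle algebra is tilting-cotilting equivalent, and hence derived equivalent, to a member of the following list:
\begin{itemize}
\item $\Lambda_1(p_1,p_2,p_3,p_4,r_1)$ with $p_3>p_4$, or with $p_3=p_4$ and $p_2>r_1$;
\item $\Lambda_2(p_1,p_2,p_3,r_1,r_2)$ with $p_1>p_2$, or with $p_1=p_2$ and $r_1\ge r_2$.
\end{itemize}
No two members of the list are derived equivalent.
\end{theo}

\begin{theo}\label{deg}
Every degenerate gentle two-cycle algebra is tilting-cotilting equivalent, and hence derived equivalent, to some $\Lambda_0(p,r)$ or $\Lambda_0'(p,0)$.
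\end{theo}

The list in Theorem~\ref{deg} has no repetitions either. This was conjectured in \cite{BM} and proved by Bobi\'nski \cite{Bob} using a result of Amiot \cite{Ami}. We do not reprove it.

Our tools are not new. We write a gentle algebra as a collection of words. This is the array of threads of Avella-Alaminos \cite{AA}, and also the marked ribbon graph of \cite{Sch,OPS}. We use two moves. The \emph{slide} is the generalized reflection of \cite{BB,BM}. It appears in this language in \cite{AA}, where the transformations are attributed to Holm, Schr\"oer and Zimmermann, and it is a version of the Kauer move \cite{Kau,CS,Sot}. The \emph{rotation} is the reflection of Hughes and Waschb\"usch \cite{HW}, related to tilting in \cite{TW}. Building the nondegenerate normal forms from minimal algebras by adding trivial threads is also an idea of \cite{AA}.

The simplification comes from studying an algebra in which no sequence of moves creates a trivial thread. A single slide then restricts every word of length two so strongly that only nine patterns remain, and they cover both theorems. Apart from classical tilting theory, the only result we quote is the derived invariance of $\phi$.

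Section~\ref{tools} sets up the words and the moves, Section~\ref{reduced} finds the nine patterns, and Section~\ref{lists} deduces the theorems. For tilting theory we refer to \cite[Chapter VI]{ASS}.

\section{Basic tools and auxiliary results}\label{tools}

Let $\Lambda$ have $N$ simple modules. A module $T$ with $\pd T\le1$ and $\Ext^1(T,T)=0$ has at most $N$ nonisomorphic indecomposable summands, and it is \emph{tilting} if it has $N$. Equivalently, there is an exact sequence $0\to\Lambda\to T'\to T''\to0$ with $T',T''\in\add T$. In this case $\mathbf{R}\!\Hom(T,-)$ is a derived equivalence between $\Lambda$ and $\End T$ \cite{Hap}. Cotilting steps are the inverses of tilting steps. So tilting-cotilting equivalence is the equivalence relation generated by passing from $\Lambda$ to (the basic algebra of) $\End T$.

An algebra is \emph{gentle} if it is given by a quiver and a set $R$ of paths of length two with the following properties. At most two arrows start, and at most two end, at each vertex. On either side, each arrow extends in at most one way to a path in $R$, and in at most one way to a path of length two outside $R$.

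A \emph{diagram} $W$ is a finite collection of nonempty words in which each letter occurs exactly twice. The order of the words and the names of the letters are immaterial. An occurrence of a letter is a \emph{place}, and $h^*$ is the other place with the same letter as $h$. We write $g<h$ if $g$ stands to the left of $h$ in the same word. The algebra $\Lambda(W)$ has a basis consisting of idempotents $e_x$, one for each letter $x$, and elements $[g,h]$ for $g<h$. We regard $[g,h]$ as a path from the letter of $g$ to the letter of $h$, and put
\[
[h,l]\,[g,h]=[g,l],\qquad [h^*,l]\,[g,h]=0 .
\]
The arrows are thus the pairs of consecutive places. For example, $(xy)(xy)$ gives the Kronecker algebra.

Every gentle algebra has this form. Indeed, the incoming and outgoing arrows at a vertex can be distributed between two places, with at most one of each kind per place, so that a composition is nonzero exactly when its arrows share a place. The arrows then join the places into words. These words are the \emph{permitted threads} of \cite{AAG}, the one-letter words being the trivial ones.

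A word $w$ contains $|w|-1$ arrows and $|w|$ places, so the two-cycle condition reads
\begin{equation}\label{euler}
\sum_{w\in W}(|w|-2)=2 .
\end{equation}
From now on all diagrams satisfy \eqref{euler} and are connected, that is, $\Lambda(W)$ is connected.

Let $\sigma(h)$ be the place following $h$ in its word, read cyclically. A \emph{face} of $W$ is a cycle of the permutation $\pi(h)=\sigma(h^*)$. Its \emph{type} is $(n,m)$, where $n$ counts its places that are first in their words and $m$ counts the others. Its \emph{defect} is $m-n$. By \eqref{euler} the defects add up to $2$.

Let a first place stand for its word, and any other place for the arrow ending there. Starting from a word, $\pi$ runs through the forbidden thread (maximal chain of relations, possibly trivial) that begins at the other place of its first letter. It then passes to the word ending at the same vertex as this thread, in the other place. This is the algorithm of \cite[Section~3]{AAG} run backwards. A face without first places is an oriented cycle in which any two consecutive arrows form a relation. Hence $\phi_{\Lambda(W)}$ is the multiset of the types of the faces (compare \cite{OPS}). By \cite[Theorem~A]{AAG}, \emph{derived equivalent gentle algebras have the same $\phi$}.

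We now define the moves at a letter $x$.
\begin{itemize}
\item The \emph{slide} is allowed if no word of length at least two ends with $x$. For each place $h$ of $x$ that is not a word by itself, let $h^+$ be the nearest place to its right with a letter other than $x$. Move each such $h$ directly behind $(h^+)^*$:
\[
(\cdots x\,a\cdots)(\cdots a\cdots)\ \longmapsto\ (\cdots a\cdots)(\cdots a\,x\cdots).
\]
A pair $xx$ moves as a block. Here and below, the two places of $a$ may lie in one word.
\item The \emph{rotation} is allowed if both places of $x$ are first in their words. Move them to the ends of these words.
\end{itemize}
Both moves preserve \eqref{euler} and connectedness. Their inverses are the same moves with left and right interchanged, and ``by symmetry'' refers to this interchange. Diagrams joined by moves and their inverses are \emph{equivalent}.

\begin{prop}\label{moves}
Equivalent diagrams have tilting-cotilting equivalent algebras.
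\end{prop}

\begin{proof}
Let $W'$ arise from $W$ by a move at $x$. Put $\Lambda=\Lambda(W)$, $P_y=e_y\Lambda$ and $Q=\bigoplus_{y\ne x}P_y$. Write $P_h$ for the projective at the letter of a place $h$. We view $[g,h]$ as a map $P_g\to P_h$, and write $[h,h]$ for the identity. The symbols $i,j$ denote places of letters other than $x$.

\emph{Slide.} Let $H$ be the set of places that move. For $h\in H$ put $\bar h=(h^+)^*$ and $U_h=P_{\bar h}$. Let $f\colon P_x\to U=\bigoplus_{h\in H}U_h$ have components $[h,h^+]$, and let $Y$ be its cokernel. The multiplication rule gives two facts.
\begin{enumerate}
\item[(a)] $\Hom(Q,U_h)$ has a basis formed by the $[i,h^+]$ with $i<h$ and the $[i,\bar h]$ with $i\le\bar h$. Composition with $f$ maps the basis of $\Hom(Q,P_x)$ bijectively onto the elements of the first kind, for $h\in H$.
\item[(b)] $\Hom(U_h,Q)$ has a basis formed by the $[h^+,j]$ with $h^+\le j$ and the $[\bar h,j]$ with $\bar h<j$. Composition with $f$ maps the elements of the first kind, for $h\in H$, bijectively onto the basis of $\Hom(P_x,Q)$. It kills those of the second kind.
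\end{enumerate}
The space $\End P_x$ is spanned by the identity and at most one $[h,l]$, and their compositions with $f$ are linearly independent. Together with (a), this shows that $f$ is injective, so $\pd Y\le1$. By (b), $\Ext^1(Y,Q)=0$. Since $Y$ is a quotient of $U$, also $\Ext^1(Y,Y)=0$. Thus $T=Q\oplus Y$ is tilting.

Put $\bar i=i$. If $u<v$ in $W'$, then $\bar u\le\bar v$ in $W$. The map $[\bar u,\bar v]$ induces a map $\langle u,v\rangle$ between summands of $T$, where for $h\in H$ we read $P_{\bar h}$ as the summand $U_h$ of $U$. For $u\in H$ this needs a check. Either $\bar u<\bar v$ and the map kills $f$, or $u,v$ form a block $xx$ and its composition with $f$ is $f\circ[u,v]$.

Clearly $\langle v,w\rangle\langle u,v\rangle=\langle u,w\rangle$. We also have $\langle v^*,w\rangle\langle u,v\rangle=0$. For $v\in H$ this holds because different summands of $U$ are involved. For other $v$ the product already vanishes in $\Lambda$, unless $w\in H$ and $v=w^+$; it is then of the first kind in (a), hence zero in $Y$. So we have a homomorphism $\Lambda(W')\to\End T$. By (a) and (b) it is bijective on every component except possibly $\End Y$.

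It is injective there too: if $h<l$ are the places of $x$ in $W'$, then $\langle h,l\rangle$ has square zero and $\langle h,l\rangle\langle\bar h,h\rangle=\langle\bar h,l\rangle\ne0$. Finally, any $\theta\in\End Y$ lifts to $U$ and restricts to $P_x$. Modulo maps factoring through $f$, the space $\End P_x$ is spanned by the identity and, if $h,l$ form a block $xx$, by $[h,l]$. These are the restrictions belonging to the identity and to $\langle h,l\rangle$. After subtracting a combination of the latter, $\theta$ factors through $U\in\add Q$, so it lies in the image. Hence $\End T\simeq\Lambda(W')$.

\emph{Rotation.} Now $S=P_x$ is simple. The space $M=\Hom(S,Q)$ is nonzero and has the basis $[h,j]$, with $h$ a place of $x$. Define $B$ by the exact sequence $0\to S\otimes M\to Q\to B\to0$. Then $\pd B\le1$ and
\begin{gather*}
\Hom(S,B)=\Hom(B,S)=\Ext^1(B,B)=0,\\
\End B=\End Q,\qquad \Ext^1(B,S)=\Hom_k(M,k).
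\end{gather*}
So the complex $Z=B\oplus S[1]$ satisfies $\Hom(Z,Z[1])=0$. Moreover $\End Z\simeq\Lambda(W')$, the functional dual to $[h,j]$ corresponding to $[j,h]$.

Choose a sequence $0\to S\to E\to B^d\to0$ for which the map $\Hom(B,B^d)\to\Ext^1(B,S)$ is onto, and put $T=B\oplus E$. Then $\pd T\le1$ and $\Ext^1(T,T)=0$. Since $\Hom(S,E)\ne0$, the module $E$ has an indecomposable summand outside $\add B$, so $T$ is tilting. The sequence does not split, so $\Hom(T,S)=0$. Hence $\mathbf{R}\!\Hom(T,-)$ sends $B$ to a projective module and $S[1]$ to the cokernel of the injection $\Hom(T,E)\to\Hom(T,B^d)$ of projectives. It therefore sends $Z$ to a tilting module over $\End T$ with endomorphism algebra $\Lambda(W')$.
\end{proof}

A \emph{leaf} is a letter that forms a one-letter word. To \emph{add a leaf} to $V$ is to adjoin a new word $(\ell)$ and insert the second $\ell$ into a word of $V$. Suppose it is inserted directly in front of a place $h$, or at the end of a word beginning with $h$. Then both new places join the face of $h$, whose type grows by $(1,1)$, and the other faces do not change. An \emph{extension} of $V$ is obtained by adding zero or more leaves, one after another. We identify its faces with those of $V$.

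\begin{lemm}\label{travel}
Up to equivalence, an extension of $V$ depends only on the number of leaves added to each face.
\end{lemm}

\begin{proof}
A leaf standing in front of $h$ slides to the position behind $h^*$. It is then in front of $\pi(h)$, possibly after an inverse rotation. So a leaf can be carried to any position in its face. Fix a place of $V$ in each face, and carry the added leaves in front of these places, in the reverse of the order in which they were added. Each is a leaf when its turn comes, and the result depends only on the given numbers.
\end{proof}

\begin{lemm}\label{block}
If $L$ is a string of leaves, then $(\cdots xLx\,a\cdots)(\cdots a\cdots)$ is equivalent to $(\cdots a\cdots)(\cdots a\,xLx\cdots)$.
\end{lemm}

\begin{proof}
For empty $L$ this is a slide. If $L=\ell K$, slide $x$, then the leaves of $K$ from right to left, and then $\ell$:
\begin{align*}
(\ell)(\cdots x\ell Kx\,a\cdots)(\cdots a\cdots)
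&\longmapsto(\ell x)(\cdots\ell K a\cdots)(\cdots a\,x\cdots)\\
&\longmapsto(\ell x)(\cdots\ell a\cdots)(\cdots a\,Kx\cdots)\\
&\longmapsto(x)(\cdots a\cdots)(\cdots a\,\ell Kx\ell\cdots).
\end{align*}
Up to the names of the letters, this is the required diagram.
\end{proof}

\begin{lemm}\label{lift}
If $V$ and $V'$ are equivalent, then every extension of $V$ is equivalent to an extension of $V'$.
\end{lemm}

\begin{proof}
By induction it suffices to treat one added leaf $\ell$ and one move. By symmetry the move is a slide or an inverse rotation, say at $x$. If the face of $V$ receiving $\ell$ contains a place $h$ of a letter other than $x$, carry $\ell$ directly behind $h^*$. The same move is then allowed, and it gives $V'$ with a leaf added.

Otherwise $\sigma(h^*)\in\{h,h^*\}$ for every place $h$ of this face. If $\sigma(h^*)=h^*$, then $h^*$ lies in the face as well and $V=(x)(x)$, contrary to \eqref{euler}. So $\sigma(h^*)=h$, and both places of $x$ lie in one word. The move is therefore a slide, and this word does not end with $x$. Thus the extension contains $x\ell x\,a$ for some letter $a$, and Lemma~\ref{block} applies.
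\end{proof}

\section{The list of reduced diagrams}\label{reduced}

Suppose that one place of a letter $a$ is last in its word and the other is first in its word. To \emph{stretch $a$ by $i\in\bbN$} is to rename these places $a_0$ and $a_i$, respectively, and to adjoin the words $(a_0a_1),\dots,(a_{i-1}a_i)$. This adds $(i,0)$ to the type of the face of the first-standing place, and $(0,i)$ to the type of the face of the last-standing place.

\begin{prop}\label{table}
Every diagram is equivalent to an extension of one of the following, in which $a$ and $b$ are stretched by some $i$ and $j$ in $\bbN$, respectively.
\[
\begin{array}{lll}
 & \text{diagram} & \text{types of the faces}\\ \hline
\mathrm{A1} & (axa)(bxb) & (i+1,0),\ (j+1,0),\ (0,i+j+4)\\
\mathrm{A2} & (axya)(xy) & (i+1,0),\ (1,1),\ (0,i+3)\\
\mathrm{A3} & (xyz)(yxz) & (1,1),\ (1,1),\ (0,2)\\ \hline
\mathrm{B1} & (axb)(bxa) & (0,i+2),\ (0,j+2),\ (i+j+2,0)\\
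\mathrm{B2} & (axxa) & (0,i+2),\ (0,1),\ (i+1,0)\\
\mathrm{B3} & (xxyy) & (0,1),\ (0,1),\ (1,1)\\ \hline
\mathrm{C1} & (xyz)(xyz) & (2,4)\\
\mathrm{C2} & (xyxy) & (1,3)\\
\mathrm{C3} & (axy)(xya) & (i+2,i+4)
\end{array}
\]
\end{prop}

The types are found by following $\pi$ for $i=j=0$ and then stretching. In particular, every diagram has one face or three.

Call a diagram \emph{reduced} if no equivalent diagram has a leaf. By Lemma~\ref{lift} and induction on the number of letters, every diagram is equivalent to an extension of a reduced one. By the same lemma, it remains to show that a reduced diagram $V$ is equivalent to one in the table.

Call a word \emph{short} if its length is two, and \emph{long} if its length is greater. By \eqref{euler}, $V$ has either one long word, of length four, or two, of length three. By connectedness, the two letters of a short word are different.

\begin{step}\label{key}
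Let $(xy)$ be a short word of $V$. If the other $x$ is not last in its word, then it is followed by $y$. If the other $y$ is not first in its word, then it is preceded by $x$.
\end{step}

\begin{proof}
If the other $x$ is not last, the slide at $x$ is allowed. It turns $(xy)$ into the one-letter word $(y)$, unless the other $x$ lands behind this $y$. That happens only if the other $x$ is followed by $y$. The second claim follows by symmetry.
\end{proof}

So a short word $(xy)$ is of one of two kinds. It is \emph{ordinary} if the other $x$ is last and the other $y$ is first. It is \emph{exceptional} if another word has the form $(uxyv)$, with possibly empty strings $u$ and $v$.

\begin{step}\label{middle}
If $(xy)$ is exceptional, then $u$ and $v$ are single letters.
\end{step}

\begin{proof}
Suppose that $u$ is empty. The rotation at $x$ gives a reduced diagram containing $(yx)(yvx)$. Step~\ref{key}, applied to $(yx)$, shows that $v$ is empty. Then $V=(xy)(xy)$, contrary to \eqref{euler}. So $u$ is nonempty, and by symmetry so is $v$. No word has length greater than four.
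\end{proof}

\begin{step}
$V$ is obtained by stretching letters in a diagram $V_0$ that consists of long words and at most one exceptional word.
\end{step}

\begin{proof}
By Step~\ref{middle} there is at most one exceptional word, and it shares its letters with the long word only. The ordinary words therefore form maximal chains $(a_0a_1),\dots,(a_{i-1}a_i)$, which cannot close up because $V$ is connected. The other $a_0$ is last in a long word, and the other $a_i$ is first in a long word. Delete each chain and identify $a_0$ with $a_i$.
\end{proof}

\begin{step}
$V$ is equivalent to a diagram in the table.
\end{step}

\begin{proof}
If there is an exceptional word, then $V_0$ is A2 by Step~\ref{middle}. If $V_0$ is a single word, it is B2, B3 or C2. Otherwise $V_0$ consists of two words of length three, which share one letter or three.

Suppose that they share one letter $x$. Neither word is $(yyx)$: the letter $y$ cannot be stretched, and the slide at $y$ would create a one-letter word in $V$. By symmetry, neither is $(xyy)$. So $V_0$ is A1.

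Suppose that they share three letters, and let the first word be $(xyz)$. If the second is $(xyz)$, $(yxz)$, $(zyx)$, $(yzx)$ or $(zxy)$, then $V_0$ is C1, A3, B1, C3 or C3, respectively. In the remaining diagram $(xyz)(xzy)$ no letter can be stretched, and the rotation at $x$ gives $(yzx)(zyx)$, which is A3.

In each row of the table, the only letters that can be stretched are those named $a$ and $b$. This completes the proof of Proposition~\ref{table}.
\end{proof}

\section{Completeness and minimality of the lists}\label{lists}

By Proposition~\ref{moves}, equivalent diagrams have the same $\phi$. So the rows A and B account for the nondegenerate algebras, and the rows C for the degenerate ones.

\begin{proof}[Proof of Theorem~\ref{deg}]
Let $c_s$ be the starting vertex of $\alpha_s$, for $1\le s<p$. The diagram of $\Lambda_0'(p,0)$ is C1 with the $p-1$ leaves $c_s$ added. The diagram of $\Lambda_0(p,r)$ has the $p-r-1$ leaves $c_s$ with $s>r$. Deleting them gives C2 if $r=0$. If $r\ge1$, it gives
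\[
(xyc_r)(c_rc_{r-1})\cdots(c_2c_1)(c_1xy),
\]
which is C3 with $i=r-1$. So each diagram in the rows C occurs here with every number of added leaves. These diagrams have only one face, so Lemma~\ref{travel} and Propositions~\ref{moves} and~\ref{table} give the claim.
\end{proof}

\begin{prop}\label{complete}
Nondegenerate gentle two-cycle algebras with the same $\phi$ are tilting-cotilting equivalent.
\end{prop}

\begin{proof}
Adding leaves does not change the defects. The rows A have one positive defect and are distinguished by the number of defects equal to $0$. The rows B have two positive defects and are distinguished by the number of defects equal to $1$. Within a row, the defects determine $i$ and $j$ up to order, and the order is immaterial. So we may assume that both algebras are given by extensions of the same diagram $V$ of the table.

Faces of $V$ with equal defects have equal types. Hence $\phi$ determines the number of leaves added to each face, up to interchanging two faces of equal defect. Such faces occur only in A3, in B3, and in A1 and B1 with $i=j$. Except in B3, they are interchanged by the renaming of letters that swaps the two long words. In B3 they receive the leaves standing inside $xx$ and $yy$, and Lemma~\ref{block} turns $(xLx\,yL'y\,L'')$ into $(yL'y\,xLx\,L'')$. Lemma~\ref{travel} and Proposition~\ref{moves} finish the proof.
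\end{proof}

The following values are stated in \cite[Lemma~3.1]{BM}. We include the calculation.

\begin{lemm}\label{values}
The invariants of $\Lambda_1(p_1,p_2,p_3,p_4,r_1)$ and $\Lambda_2(p_1,p_2,p_3,r_1,r_2)$ are, respectively,
\begin{gather*}
[(p_1-r_1-1,\,p_1+p_2),\ (p_2+p_3-1,\,p_3),\ (r_1+p_4,\,p_4)],\\
[(p_1-r_1-1,\,p_1),\ (p_2-r_2-1,\,p_2),\ (r_1+r_2+p_3,\,p_3)].
\end{gather*}
\end{lemm}

\begin{proof}
We describe a face by the arrows and words that its places stand for. Let $\eta\xi$ be a path of length two. If it is a relation, the face of $\xi$ continues with $\eta$. If it is not, and its middle vertex meets no other arrow, the face continues with the one-letter word at that vertex and then with $\eta$. Thus the cycles $\alpha$ and $\beta$ of $\Lambda_2$ give its first two pairs, and the cycle $\alpha\beta$ of $\Lambda_1$ gives its first pair.

In $\Lambda_1$, let $t_s$ be the word containing $\beta_s$. For $s<p_2$ the word $t_s$ starts where $t_{s+1}$ ends, so the face of $t_s$ continues with $t_{s+1}$. If $p_3=0$, then $t_{p_2}=t_1$ and this face has type $(p_2-1,0)$. If $p_3\ge1$, the face continues from $t_{p_2}$ through $\gamma_{p_3},\dots,\gamma_1$ and the $p_3-1$ one-letter words between them. It then returns to $t_1$, which ends at $w$. In both cases we get the second pair.

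Having found two faces, we know that there are exactly three. The last type is determined because the second coordinates add up to the number of arrows and the defects add up to $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nondeg}]
Let $\Lambda$ be nondegenerate. Then $\phi_\Lambda$ consists of three nonzero pairs $(n_s,m_s)$ whose defects $d_s=m_s-n_s$ add up to $2$. So one or two of the defects are positive. By Lemma~\ref{values}, the algebras $\Lambda_1$ have one positive defect and the algebras $\Lambda_2$ have two. We show that exactly one member of the list has the invariant $\phi_\Lambda$.

Suppose that only $d_1$ is positive. Matching the three pairs, in order, with those of Lemma~\ref{values} has the unique solution
\[
p_2=1-d_2,\quad p_3=m_2,\quad r_1=-d_3,\quad p_4=m_3,\quad p_1=n_1+r_1+1 .
\]
The conditions $p_2+p_3\ge2$ and $p_4+r_1\ge1$ say that $n_2,n_3\ge1$. They hold because these two pairs are nonzero and have nonpositive defects. The condition in the theorem says that $(m_2,n_2)\ge(m_3,n_3)$ lexicographically, which fixes the order of the two pairs.

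Suppose that $d_1$ and $d_2$ are positive. The unique solution is now
\[
p_1=m_1,\quad p_2=m_2,\quad p_3=m_3,\quad r_1=d_1-1,\quad r_2=d_2-1,
\]
and $p_3+r_1+r_2=n_3\ge1$. The condition in the theorem says that $(m_1,d_1)\ge(m_2,d_2)$ lexicographically, which again fixes the order.

By Proposition~\ref{complete}, $\Lambda$ is tilting-cotilting equivalent to the member just found. Different members have different invariants, so they are not derived equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ami} C.~Amiot, \emph{The derived category of surface algebras: the case of the torus with one boundary component}, Algebr. Represent. Theory 19 (2016), 1059--1080.

\bibitem{APS} C.~Amiot, P.-G.~Plamondon and S.~Schroll, \emph{A complete derived invariant for gentle algebras via winding numbers and Arf invariants}, Selecta Math. 29 (2023); arXiv:1904.02555.

\bibitem{AH} I.~Assem and D.~Happel, \emph{Generalized tilted algebras of type $A_n$}, Comm. Algebra 9 (1981), 2101--2125.

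\bibitem{ASS} I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements of the Representation Theory of Associative Algebras, Vol.~1}, Cambridge Univ. Press, 2006.

\bibitem{AS} I.~Assem and A.~Skowro\'nski, \emph{Iterated tilted algebras of type $\tilde A_n$}, Math. Z. 195 (1987), 269--290.

\bibitem{AA} D.~Avella-Alaminos, \emph{Derived classification of gentle algebras with two cycles}, Bol. Soc. Mat. Mexicana 14 (2008), 177--216; arXiv:0708.3839.

\bibitem{AAG} D.~Avella-Alaminos and C.~Geiss, \emph{Combinatorial derived invariants for gentle algebras}, J. Pure Appl. Algebra 212 (2008), 228--243.

\bibitem{Bob} G.~Bobi\'nski, \emph{The derived equivalence classification of gentle two-cycle algebras}, Algebr. Represent. Theory 20 (2017), 857--869; arXiv:1509.08631.

\bibitem{BGS} G.~Bobi\'nski, C.~Geiss and A.~Skowro\'nski, \emph{Classification of discrete derived categories}, Cent. Eur. J. Math. 2 (2004), 19--49.

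\bibitem{BM} G.~Bobi\'nski and P.~Malicki, \emph{On derived equivalence classification of gentle two-cycle algebras}, Colloq. Math. 112 (2008), 33--72; arXiv:0708.3755.

\bibitem{BB} S.~Brenner and M.~C.~R.~Butler, \emph{Generalizations of the Bernstein--Gelfand--Ponomarev reflection functors}, Lecture Notes in Math. 832, Springer, 1980, 103--169.

\bibitem{CS} W.~Chang and S.~Schroll, \emph{A geometric realization of silting theory for gentle algebras}, arXiv:2012.12663.

\bibitem{Hap} D.~Happel, \emph{On the derived category of a finite-dimensional algebra}, Comment. Math. Helv. 62 (1987), 339--389.

\bibitem{HW} D.~Hughes and J.~Waschb\"usch, \emph{Trivial extensions of tilted algebras}, Proc. London Math. Soc. 46 (1983), 347--364.

\bibitem{Kau} M.~Kauer, \emph{Derived equivalence of graph algebras}, Contemp. Math. 229, Amer. Math. Soc., 1998, 201--213.

\bibitem{LP} Y.~Lekili and A.~Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. 376 (2020), 187--225.

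\bibitem{Ni} Z.~Ni, \emph{Derived equivalent gentle algebras which are not tilting-cotilting equivalent}, arXiv:2608.22929.

\bibitem{Opp} S.~Opper, \emph{On auto-equivalences and complete derived invariants of gentle algebras}, arXiv:1904.04859.

\bibitem{OPS} S.~Opper, P.-G.~Plamondon and S.~Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem{Sch} S.~Schroll, \emph{Trivial extensions of gentle algebras and Brauer graph algebras}, J. Algebra 444 (2015), 183--200.

\bibitem{Sot} V.~Soto, \emph{Generalized Kauer moves and derived equivalences of Brauer graph algebras}, arXiv:2305.06019.

\bibitem{TW} H.~Tachikawa and T.~Wakamatsu, \emph{Applications of reflection functors for self-injective algebras}, Lecture Notes in Math. 1177, Springer, 1986, 308--327.

\end{thebibliography}

\end{document}
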